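\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lfs}{lfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of Curve Reconstruction from $0.66$-samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bjerkevik's theorem that the algorithms \textsc{NN-compatible} and \textsc{Compatible-crust} reconstruct a union of closed curves in $\R^d$, $d\geq 2$, from any $0.66$-sample. The main tool is the fact that a ball with a sample point on its boundary and a suitably placed center meets at most one of the two arcs leaving that point.
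\end{abstract}

\section{Introduction}

In \emph{curve reconstruction}, the input is a finite set $\Ss$ of points on an unknown union $\C$ of closed curves in $\R^d$. The desired output is the graph $G_\C(\Ss)$ that joins each point to its two neighbors along $\C$. This requires $\Ss$ to be dense enough. The usual hypothesis is that $\Ss$ is an \emph{$\epsilon$-sample}, where a larger $\epsilon$ permits a sparser set.

The hypothesis is due to Amenta, Bern and Eppstein \cite{ABE}, whose \textsc{Crust} algorithm handles planar curves for $\epsilon<0.252$. Dey and Kumar \cite{DK} reached $\epsilon<\frac13$ in every dimension with \textsc{NN-Crust}, and Ohrhallinger, Mitchell and Wimmer \cite{OMW} reached $\epsilon<0.47$ in the plane. Bjerkevik \cite{B} then proved that $\epsilon=0.66$ suffices in every dimension, and that $\epsilon=0.72$ does not. We know of no proof of his positive result other than the original one. The recent bounds of Shewchuk \cite{S} and Khoury \cite{K} concern a different question, the topology of restricted Delaunay triangulations of surfaces.

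\subsection{Our contributions}

We reprove the main theorem of \cite{B}, with the same algorithms, constant and running times. The argument becomes simpler in three places.

First, the restrictions on how $\C$ turns at a sample point are obtained in \cite[Lemma 8, Proposition 9, Lemma 11]{B} through three appendix proofs involving several auxiliary circles. We get what we need from one statement, Proposition~\ref{prop:side}, which comes down to $\epsilon<\sin 45^\circ$. Second, \cite[Lemma 14]{B} excludes a false neighbor from a two-dimensional region, which is cut into pieces that need different arguments. We choose the reference point on $\C$ according to the distance to the false neighbor. This leaves only two circular arcs to exclude, and one test at their endpoints handles both. Third, we express compatibility as a bound on two angles of a triangle. One application of the law of sines then replaces the successive distance estimates in \cite[Proposition 16]{B}, and a single proposition justifies both choices that the algorithms make.

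Several ideas are taken from \cite{B}: following the closest point on $\C$ along a path, enclosing an arc in a ball to bound its distance to a test point, and adding up three angles at a sample point. The constants $117.3^\circ$ and $2.5$ in Lemma~\ref{lem:exclude} also come from there, as does most of Section~\ref{sec:basic}. No result of \cite{B} is assumed.

Section~\ref{sec:defs} fixes the notation, and Section~\ref{sec:proof} contains the entire proof.

\section{Definitions and notation}
\label{sec:defs}

Let $\C\subset\R^d$, $d\geq2$, be a union of finitely many disjoint closed curves, each the image of a continuous injection of the circle. Let $\Ss\subset\C$ be a finite set of \emph{sample points}. We write $B_x(r)$ for the closed ball with center $x$ and radius $r$, $\overline{xy}$ for a closed segment, and $E(x,y)$ for the hyperplane of points equidistant from $x$ and $y$.

Orient each component of $\C$ arbitrarily. For distinct $u,v$ on one component, $[u,v]$ is the arc from $u$ to $v$, and a round bracket omits an endpoint. A \emph{midpoint} of $[u,v]$ is a point of $(u,v)\cap E(u,v)$; one exists by continuity. For distinct sample points $a$ and $b$ on one component, $a\to b$ means that $(a,b)$ contains no sample point. These pairs are the edges of $G_\C(\Ss)$.

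The \emph{medial axis} $\M$ consists of the points of $\R^d$ with more than one closest point on $\C$. We call a set \emph{free} if it is disjoint from $\M$. For $x\notin\M$, the closest point on $\C$ is denoted by $\cl(x)$. For $p\in\C$, let $\lfs(p)$ and $d_p$ be the distances from $p$ to $\M$ and to $\Ss$, respectively. The set $\Ss$ is an \emph{$\epsilon$-sample} if $d_p<\epsilon\lfs(p)$ for every $p\in\C$. We assume this throughout, and fix
\[
\epsilon=0.66,\qquad \theta=\arcsin(\epsilon/2)=19.268\ldots^\circ .
\]
Thus \emph{the ball $K_p=B_p(d_p/\epsilon)$ is free for every $p\in\C$}. Note that $\Ss$ remains an $\epsilon$-sample when we add points of $\C$ to it.

For $a\neq b$, let $X(a,b)$ be the set of points at distance $|a-b|/(\epsilon\sqrt{4-\epsilon^2})$ from both $a$ and $b$. Following \cite{B}, a triple $(a,b,c)$ of distinct points is \emph{compatible} if no ball $B_x(|x-b|)$ with $x\in X(a,b)$ contains $c$, and no such ball with $x\in X(b,c)$ contains $a$.

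\section{Proof that $0.66$-samples suffice}
\label{sec:proof}

\begin{theorem}[Bjerkevik \cite{B}]
\label{thm:main}
For every $d\geq2$ and every $0.66$-sample $\Ss$ of $\C\subset\R^d$, both \textsc{NN-compatible} and \textsc{Compatible-crust} return $G_\C(\Ss)$. If $\Ss$ has $n$ points, the first takes time $O(n^2)$ for fixed $d$, and the second takes time $O(n\log n)$ for $d=2$.
\end{theorem}

The two algorithms carry out the following steps for each $b\in\Ss$.
\begin{enumerate}
\item Among the candidates for $b$, pick a point $a$ closest to $b$.
\item Among the candidates $c$ for which $(a,b,c)$ is compatible, pick one closest to $b$.
\item Add $\{a,b\}$ and $\{b,c\}$ to the output.
\end{enumerate}
In \textsc{NN-compatible}, all points of $\Ss\setminus\{b\}$ are candidates. \textsc{Compatible-crust} first computes a Delaunay triangulation of $\Ss$ and takes the vertices adjacent to $b$ as candidates.

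Each candidate costs constant time (see Lemma~\ref{lem:angles}), which gives the bound $O(n^2)$. A planar Delaunay triangulation has $O(n)$ edges and can be found in time $O(n\log n)$ \cite{GS}, which gives the other bound.

We prove correctness in three stages. Section~\ref{sec:basic} collects facts about closest points. Section~\ref{sec:turn} shows that the true neighbors of a sample point pass the compatibility test, and Section~\ref{sec:false} shows that no other point is preferred to them.

\subsection{Basic facts about closest points}
\label{sec:basic}

\begin{lemma}
\label{lem:cl}
Let $u\neq v$ be points of $\C$, and let $y\notin\M$.
\begin{itemize}
\item[(i)] If $|y-v|\leq|y-u|$, then $\cl(y)\neq u$. In particular, $\cl(y)\notin\{u,v\}$ if $y\in E(u,v)$.
\item[(ii)] If $y\in\overline{xu}$ for some $x\in\R^d$, then $\cl(y)\in B_x(|x-u|)$.
\item[(iii)] If $I$ is a free path, then $\cl(I)$ is connected. In particular, if $\cl(I)$ meets an arc $(u,v)$ and avoids $u$ and $v$, then $\cl(I)\subset(u,v)$.
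\end{itemize}
\end{lemma}
\begin{proof}
Part (i) holds because $y$ has only one closest point. For (ii), we have $|x-\cl(y)|\leq|x-y|+|y-u|=|x-u|$. For (iii), let $y_1,y_2,\dots\notin\M$ converge to $y$. Every accumulation point of $\cl(y_i)$ is a closest point to $y$, so it equals $\cl(y)$. As $\C$ is compact, this shows that $\cl$ is continuous.
\end{proof}

\begin{lemma}
\label{lem:nearest}
If $a\to b$ and $p\in(a,b)$, then every sample point closest to $p$ is $a$ or $b$.
\end{lemma}
\begin{proof}
Let $s$ be a sample point closest to $p$. The segment $\overline{ps}\subset K_p$ is free, and by the triangle inequality $s$ is a closest sample point to each of its points. If $s\notin\{a,b\}$, then Lemma~\ref{lem:cl} shows that $\cl(\overline{ps})$ avoids $a$ and $b$, and hence lies in $(a,b)$. But it contains the sample point $s$.
\end{proof}

\begin{corollary}
\label{cor:delaunay}
Every component of $\C$ contains at least three sample points, and every edge of $G_\C(\Ss)$ belongs to every Delaunay triangulation of $\Ss$.
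\end{corollary}
\begin{proof}
Let $a\to b$, and let $p$ be a midpoint of $[a,b]$. By Lemma~\ref{lem:nearest}, the ball $B_p(d_p)$ has $a$ and $b$ on its boundary and contains no other sample point. This proves the second claim. It also shows that $\overline{pm}$ is free, where $m=(a+b)/2$.

If a component has fewer than three sample points, add points until it has exactly two, $a$ and $b$. Let $p$ and $p'$ be midpoints of $[a,b]$ and $[b,a]$. Then $\overline{pm}\cup\overline{mp'}$ is a free path in $E(a,b)$ that joins the two arcs, contradicting Lemma~\ref{lem:cl}.
\end{proof}

\subsection{Bounds on the turning of $\C$ at a sample point}
\label{sec:turn}

From now on, \emph{we fix $a\to b\to c$ and place the origin at $b$}. The three points are distinct by Corollary~\ref{cor:delaunay}. Reversing the orientation exchanges the roles of $a$ and $c$.

\begin{proposition}
\label{prop:side}
Let $w\in(a,b)\cup(b,c)$ satisfy $d_w=|w|$, and let $x\in K_w$.
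\begin{itemize}
\item[(i)] If $x\in E(b,z)$ with $z\in[a,b)$, then $\cl(x)\in(z,b)$. If instead $z\in(b,c]$, then $\cl(x)\in(b,z)$.
\item[(ii)] The ball $B_x(|x|)$ does not meet both $[a,b)$ and $(b,c]$.
\end{itemize}
\end{proposition}
\begin{proof}
(i): By symmetry, assume $z\in[a,b)$. Let $p$ be a midpoint of $[z,b]$. By Lemma~\ref{lem:nearest} for the $\epsilon$-sample $\Ss\cup\{z\}$, the ball $K'=B_p(|p|/\epsilon)$ is free. It suffices to find a point $y\in E(b,z)\cap K_w\cap K'$. Indeed, $\overline{xy}\cup\overline{yp}$ is then a free path in $E(b,z)$, and Lemma~\ref{lem:cl} applies.

Let $R=|w|/\epsilon$ be the radius of $K_w$, and put $e=z/|z|$. The point $k=w+Re$ is the extreme point of $K_w$ in the direction $e$. Since $K_w$ meets $E(b,z)$, so does the segment $\overline{bk}\subset K_w$. Let $y$ be the intersection point. As $|k-Re|=\epsilon R$, the angle between $k$ and $e$ is at most $\arcsin\epsilon<45^\circ$. With $m=z/2$, this gives $|y-m|\leq|m|$. Since $p-m$ is orthogonal to $m$,
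\[
|y-p|\leq|m|+|p-m|\leq\sqrt2\,|p|\leq|p|/\epsilon ,
\]
so $y\in K'$.

(ii): Suppose that the ball contains $z\in[a,b)$ and $z'\in(b,c]$. Then the segment $\overline{bx}\subset K_w$ meets $E(b,z)$ in a point $y$ and $E(b,z')$ in a point $y'$. By symmetry, assume $|y|\leq|y'|$. Every $v\in\overline{yy'}$ satisfies $|v-z|\leq|v-b|\leq|v-z'|$, so $\cl(\overline{yy'})$ avoids $b$ and $z'$. But (i) gives $\cl(y')\in(b,z')$ and $\cl(y)\in(z,b)$, contradicting Lemma~\ref{lem:cl}~(iii).
\end{proof}

\begin{corollary}
\label{cor:turn}
Let $q\in(b,c)$ satisfy $d_q=|q|=1$, and let $z\in[a,b)$ satisfy $|z|\leq2$. Then
\[
\angle zbq>180^\circ-\theta-\arcsin(0.33|z|).
\]
\end{corollary}
\begin{proof}
Otherwise we can split the angle $\angle zbq$ by a vector $x$ of length $1/\epsilon$ such that $\angle xbq\leq\arccos(0.33)$ and $\angle xbz\leq\arccos(0.33|z|)$. By the law of cosines, $|x-q|\leq1/\epsilon$ and $|x-z|\leq1/\epsilon$. So $x\in K_q$, and $B_x(|x|)$ contains $q$ and $z$. This contradicts Proposition~\ref{prop:side}~(ii).
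\end{proof}

Next we translate compatibility into angles, as is customary for the similarly defined $\beta$-skeleton \cite{KR,ABE}.

\begin{lemma}
\label{lem:angles}
A triple $(u,b,v)$ of distinct points is compatible if and only if $\angle bvu<2\theta$ and $\angle buv<2\theta$.
\end{lemma}
\begin{proof}
We have $\epsilon\sqrt{4-\epsilon^2}=2\sin2\theta$, so $X(u,b)$ is the sphere in $E(u,b)$ with center $u/2$ and radius $\frac12|u|\cot2\theta$. Take a closed half-plane that is bounded by the line through $u$ and $b$ and contains $v$. It contains one point $x$ of $X(u,b)$, and no point of $X(u,b)$ is closer to $v$. Since $\angle uxb=4\theta$, the inscribed angle theorem shows that $v\notin B_x(|x|)$ if and only if $\angle bvu<2\theta$. The other condition is symmetric.
\end{proof}

\begin{lemma}
\label{lem:compatible}
The triple $(a,b,c)$ is compatible.
\end{lemma}
\begin{proof}
Let $q$ be a midpoint of $[b,c]$, so that $d_q=|q|=|q-c|$ by Lemma~\ref{lem:nearest}. Scale so that $|q|=1$, and put $\eta=\angle qbc$. If $\eta\geq\theta$, the triangle $bqc$ has circumradius $1/(2\sin\eta)\leq1/\epsilon$, so its circumcenter $o$ lies in $K_q$. Proposition~\ref{prop:side}~(i), applied at $b$ and at $c$, then puts $\cl(o)$ in both $(b,q)$ and $(q,c)$, which is impossible. Hence $\eta<\theta$, and every $x\in X(b,c)$ satisfies
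\[
|x-q|\leq\Bigl|x-\frac c2\Bigr|+\Bigl|\frac c2-q\Bigr|
=\cos\eta\cot2\theta+\sin\eta
=\frac{\cos(2\theta-\eta)}{\sin2\theta}
<\frac{\cos\theta}{\sin2\theta}=\frac1\epsilon .
\]
Thus $x\in K_q$. The ball $B_x(|x|)$ contains $c$, so by Proposition~\ref{prop:side}~(ii) it does not contain $a$. The condition on $X(a,b)$ is symmetric.
\end{proof}

\subsection{The algorithms never pick a false neighbor}
\label{sec:false}

\begin{lemma}
\label{lem:exclude}
Let $w\in(a,b)\cup(b,c)$ satisfy $d_w=|w|$. No sample point $s$ satisfies either of the following:
\begin{itemize}
\item[(i)] $|s|=2|w|$ and $47^\circ\leq\angle wbs\leq117.3^\circ$;
\item[(ii)] $|s|=2.5|w|$ and $60^\circ\leq\angle wbs\leq97.5^\circ$.
\end{itemize}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\clip (-1.7,-1.75) rectangle (3.3,2.6);
\filldraw[fill=black!10] (0.5,-1.4303) circle (1.5152);
\draw (1,0) circle (1.5152);
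\draw[dashed] (0.18,1.274) circle (1.208);
\draw[ultra thick] (47:2) arc (47:117.3:2);
\draw (0.18,1.274) -- (0.5,1.4303);
\fill (0,0) circle (.035) node[above left] {$b$};
\fill (1,0) circle (.035) node[above right] {$w$};
\fill (0.5,1.4303) circle (.035) node[above] {$x_+$};
\fill (0.5,-1.4303) circle (.035) node[above] {$x_-$};
\fill (0.18,1.274) circle (.035) node[above left] {$y$};
\node at (2.8,0.4) {$K_w$};
\node at (-0.65,-1.3) {$B$};
\end{tikzpicture}
\caption{Case (i) of Lemma~\ref{lem:exclude}. The ball $B$ contains $[b,w]$. The dashed ball around $y$ touches $B$ and covers the thick arc on which $s$ would lie.}
\label{fig:exclude}
\end{figure}

\begin{proof}
Assume that $w\in(b,c)$ and $|w|=1$, and put $R=1/\epsilon=1.51515\ldots$ and $\gamma=\angle wbs$. In a plane through $b$, $w$ and $s$, choose coordinates with $w=(1,0)$ and $s=|s|(\cos\gamma,\sin\gamma)$. The points
\[
x_\pm=\Bigl(\tfrac12,\pm\sqrt{R^2-\tfrac14}\Bigr)=(0.5,\pm1.43027\ldots)
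\]
are at distance $R$ from $b$ and $w$, so they lie in $K_w$; see Figure~\ref{fig:exclude}.

The ball $B=B_{x_-}(R)$ contains $w$, so it misses $a$ by Proposition~\ref{prop:side}~(ii). By Lemma~\ref{lem:cl}, the set $\cl(\overline{bx_-}\cup\overline{x_-w})$ is connected and lies in $B$. It contains $b$ and $w$ but not $a$, so $[b,w]\subset B$.

We claim that the inequalities
\begin{equation}
\label{eq:test}
|s-y|\leq|y-x_-|-R\qquad\text{and}\qquad|s-x_+|\leq R
\end{equation}
cannot both hold for a point $y\in K_w$. The first implies that $s$ is at least as close to $y$ as any point of $[b,w]$ is. Since $s\notin[b,w]$, we get $\cl(y)\notin[b,w]$. Moreover, $s$ is at least as close as $b$ and $w$ to both ends of the free segment $\overline{x_+y}$, and hence to each of its points. So $\cl(\overline{x_+y})$ avoids $b$ and $w$. But $\cl(x_+)\in(b,w)$ by Proposition~\ref{prop:side}~(i), contradicting Lemma~\ref{lem:cl}~(iii). This proves the claim.

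In case (i), take $y=(0.18,1.274)$, which lies in $K_w$ because $|y-w|^2<2.2955<R^2$. In case (ii), take $y=x_+$. The distance from $s$ to a fixed point with polar angle $\delta\in[0^\circ,180^\circ]$ increases with $|\gamma-\delta|$. It is therefore enough to verify \eqref{eq:test} at the ends of each range:
\[
\begin{array}{c|c|cc|c}
\text{case}&\gamma&|s-y|&|y-x_-|-R&|s-x_+|\\ \hline
\text{(i)}&47^\circ&<1.1990&>1.2079&<0.87\\
\text{(i)}&117.3^\circ&<1.2073&>1.2079&<1.46\\
\text{(ii)}&60^\circ&<1.0500&>1.3453&<1.05\\
\text{(ii)}&97.5^\circ&<1.3350&>1.3453&<1.34
\end{array}
\]
So \eqref{eq:test} would hold in either case, contrary to the claim.
\end{proof}

\begin{proposition}
\label{prop:false}
Let $s\in\Ss\setminus\{a,b,c\}$ satisfy $|s|\leq|c|$. Then $|a|<|s|$, and $(a,b,s)$ is not compatible.
\end{proposition}

The idea is that the arc $[b,c]$ must point away from $s$. Since $\C$ turns slowly at $b$, the arc $[a,b]$ is then pushed towards $s$. It can keep clear of $s$ only by being short, and this makes $\angle bas$ too large.

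\begin{proof}
Scale so that $|s|=2$. Suppose for a contradiction that $|a|\geq2$ or that $(a,b,s)$ is compatible.

Every point $v\neq b,s$ of the ball with diameter $\overline{bs}$ has $|v|<2$ and $\angle bvs\geq90^\circ$. So this ball contains neither $c$ nor, using Lemma~\ref{lem:angles}, the point $a$. It follows that $\overline{bs}$ is not free, since otherwise $\cl(\overline{bs})$ would join $b$ to $s$ along $\C$ inside the ball, by Lemma~\ref{lem:cl}. (This is a variant of an observation in \cite{ABE}.)

Consider any $w\in(a,b)\cup(b,c)$ with $d_w=|w|=1$. The free ball $K_w$ contains $b$, so it does not contain $s$. Thus $5-4\cos\angle wbs>1/\epsilon^2$, which gives $\angle wbs>47^\circ$. By Lemma~\ref{lem:exclude}~(i),
\begin{equation}
\label{eq:away}
\angle wbs>117.3^\circ .
\end{equation}

Since $|c|\geq2$, there is a $q\in(b,c)$ with $|q|=1\leq|q-c|$, and $d_q=1$ by Lemma~\ref{lem:nearest}. The three angles between three rays from $b$ add up to at most $360^\circ$. Combining \eqref{eq:away} for $w=q$ with Corollary~\ref{cor:turn} and $\theta<19.3^\circ$, we get
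\begin{equation}
\label{eq:towards}
\angle zbs<82^\circ+\arcsin(0.33|z|)\qquad\text{for all }z\in[a,b)\text{ with }|z|\leq2 .
\end{equation}
If $|a|\geq2$, then $(a,b)$ also contains a point $w$ with $d_w=|w|=1$, and for this point \eqref{eq:away} and \eqref{eq:towards} contradict each other. So $|a|<2$, and $(a,b,s)$ is compatible. By Lemma~\ref{lem:angles}, the angle $\varphi=\angle abs$ exceeds $180^\circ-4\theta$.

By continuity, there is a $p\in(a,b)$ with $|p|=\min\{0.8,|p-a|\}$, and $d_p=|p|$ by Lemma~\ref{lem:nearest}. Put
\[
\eta=\angle abp,\qquad \beta=\arcsin(0.33\cdot0.8)=15.307\ldots^\circ .
\]
Lemma~\ref{lem:compatible}, applied to $a\to p\to b$ in the $\epsilon$-sample $\Ss\cup\{p\}$, shows that $(a,p,b)$ is compatible, so $\eta<2\theta$. Together with \eqref{eq:towards}, this gives
\begin{equation}
\label{eq:p}
60^\circ<180^\circ-6\theta<\varphi-\eta\leq\angle pbs<82^\circ+\beta<97.5^\circ .
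\end{equation}
Now Lemma~\ref{lem:exclude}~(ii) rules out $|p|=0.8$. Hence $|p|=|p-a|<0.8$, and $|a|=2|p|\cos\eta$. With $\mu=\min\{\eta,\beta\}$, we obtain
\[
|a|<1.6\cos\mu\qquad\text{and}\qquad\varphi<82^\circ+\beta+\mu .
\]
The second inequality follows from \eqref{eq:p} if $\mu=\eta$. If $\mu=\beta$, it follows from \eqref{eq:towards} with $z=a$, because then $0.33|a|<0.33\cdot1.6\cos\beta=\sin2\beta$.

In particular, $90^\circ<\varphi+2\theta<135.9^\circ+\mu<180^\circ$. Since $\angle bas<2\theta$, the law of sines in the triangle $abs$ gives
\[
0.8\cos\mu>\frac{|a|}{|s|}=\sin\varphi\cot\angle bas+\cos\varphi
>\frac{\sin(\varphi+2\theta)}{\sin2\theta}
>\frac{\sin(44.1^\circ-\mu)}{\sin2\theta}.
\]
We multiply by $\sin2\theta/\cos\mu$ and use $\sin2\theta<0.6231$ and $\tan\mu\leq\tan\beta<0.2738$. The result is the contradiction
\[
0.499>0.8\sin2\theta>\sin44.1^\circ-\cos44.1^\circ\tan\mu>0.6959-0.7182\cdot0.2738>0.499 .\qedhere
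\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b\in\Ss$. By Corollary~\ref{cor:delaunay}, $b$ has two distinct neighbors $a$ and $c$ in $G_\C(\Ss)$, and both are candidates in either algorithm. By Proposition~\ref{prop:false}, every $s\in\Ss\setminus\{a,b,c\}$ has $|s|>\min\{|a|,|c|\}$. So step~1 picks one of the two neighbors, and after reversing the orientation if necessary, it picks $a$. The triple $(a,b,c)$ is compatible by Lemma~\ref{lem:compatible}. By Proposition~\ref{prop:false}, every other sample point $s$ with $(a,b,s)$ compatible has $|s|>|c|$, so step~2 picks $c$. The edges added for $b$ are therefore exactly its two edges in $G_\C(\Ss)$.
\end{proof}

\section{Discussion}

The arguments of Sections~\ref{sec:basic} and~\ref{sec:turn} work for every $\epsilon\leq1/\sqrt2$, with $\epsilon/2$ in place of $0.33$. The corresponding auxiliary results in \cite{B} reach $\epsilon=0.765$, but the theorem does not need that range.

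The value $0.66$ matters only in Section~\ref{sec:false}. There is little room to spare in the second row of the table or in the last inequality of Proposition~\ref{prop:false}, and we claim no improvement of the constant. To narrow the gap between $0.66$ and $0.72$, it may be more promising to combine Proposition~\ref{prop:side} with a different rule for choosing the second neighbor.

\begin{thebibliography}{9}

\bibitem{ABE}
N.~Amenta, M.~Bern and D.~Eppstein.
The crust and the $\beta$-skeleton: combinatorial curve reconstruction.
\emph{Graphical Models and Image Processing}, 60(2):125--135, 1998.

\bibitem{B}
H.~Bakke Bjerkevik.
Tighter bounds for reconstruction from $\epsilon$-samples.
In \emph{Proc.\ SoCG 2022}, LIPIcs 224, 9:1--9:17, 2022.
Statement numbers refer to arXiv:2112.03656.

\bibitem{DK}
T.~K. Dey and P.~Kumar.
A simple provable algorithm for curve reconstruction.
In \emph{Proc.\ SODA 1999}, 893--894, 1999.

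\bibitem{GS}
L.~Guibas and J.~Stolfi.
Primitives for the manipulation of general subdivisions and the computation of Voronoi diagrams.
\emph{ACM Transactions on Graphics}, 4(2):74--123, 1985.

\bibitem{K}
M.~Khoury.
Improved sampling bounds for restricted Delaunay triangulations via sphere sections.
arXiv:2612.03191, 2026.

\bibitem{KR}
D.~G. Kirkpatrick and J.~D. Radke.
A framework for computational morphology.
In \emph{Computational Geometry}, 217--248. North-Holland, 1985.

\bibitem{OMW}
S.~Ohrhallinger, S.~A. Mitchell and M.~Wimmer.
Curve reconstruction with many fewer samples.
\emph{Computer Graphics Forum}, 35(5):167--176, 2016.

\bibitem{S}
J.~R. Shewchuk.
Better sampling bounds for restricted Delaunay triangulations and a star-shaped property for restricted Voronoi cells.
In \emph{Proc.\ SoCG 2026}, LIPIcs 367, article 90, 2026. arXiv:2603.19826.

\end{thebibliography}

\end{document}
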